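# RANDOMLY CHARGED POLYMERS IN TWO DIMENSIONS: EXACT EXCESS CHARGE DEPENDENCE OF SIZE AND SHAPE

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polyampholyte of $N$ unit charges has been argued to pass from a compact state to a stretched necklace when its excess charge $Q$ exceeds $Q_c=\sqrt N$. We determine the stretched states rigorously, at every fixed temperature, for self-avoiding chains on the square lattice with two-dimensional Coulomb interactions. When $Q$ is any positive multiple of $Q_c$, the radius of gyration $R_g$ has exponent $\nu=1$, although $R_g/N\to0$. Linear stretching begins at $Q\sim\sqrt{N\ln N}$, where the chain forms a straight necklace with a deterministic shape. For $Q^2\le(2/\pi)N\ln N$ this necklace has length $Q^2/\ln N$ and an arcsine mass profile. A third-order transition then leads to a state with a taut center, whose size is given by elliptic integrals.

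## 1. Introduction

A *polyampholyte* (PA) is a polymer carrying a frozen random sequence of positive and negative charges. Opposite charges gain energy by screening each other, while any overall imbalance $Q$ pushes the chain apart. Kantor and Kardar [1], summarizing Refs. [2,3], argued that in dimensions $d<4$ the outcome depends on whether $Q$ exceeds $Q_c=\sqrt N$. They pictured the expanded chain as a necklace of beads joined by strings. They left two problems open: to decide whether a typical PA has $R_g\sim N^\nu$ with $\nu=1$, and to make the necklace picture quantitative.

We solve both problems in $d=2$, starting from the microscopic energy. A configuration is a nearest-neighbor self-avoiding walk $\mathbf r_1=0,\mathbf r_2,\dots,\mathbf r_N$ on $\mathbb Z^2$, with
$$H=-\sum_{i<j}q_iq_j\ln|\mathbf r_i-\mathbf r_j| .\tag{1}$$
The quenched charges $q_i=\pm1$ are drawn uniformly from the sequences with sum $Q\ge0$. The temperature $T\ge0$ is fixed, and $T=0$ refers to ground states. Brackets denote thermal averages, and an overline denotes the average over quenches. Convergence in probability refers to both sources of randomness.

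We show that a thin strand cannot screen its own charges, whereas a sufficiently thick bundle can. The resulting string tension grows as $\ln N$ and can be computed exactly. This mechanism is special to the logarithmic potential. The case $d=3$, which was the main focus of Ref. [1], is not settled here.

## 2. Properties of Planar Polyampholytes

### 2.1. Size and Shape: Large *vs.* Typical Excess Charge

Debye–Hückel theory predicts that neutral PAs collapse [4], while a scaling argument gives $\nu=1$ for typical sequences [5]. The value $Q_c$ comes from the first order in $1/T$ and does not depend on $d$, although for $d\neq3$ it differs from the low-temperature estimate [1]. A scaling theory of necklaces was developed for uniformly charged chains [6]. For random chains in $d=3$, a model ground state [7] and simulations [8] suggest $\nu\approx1/2$. The rigorous work known to us concerns contact interactions or charges of one sign [9].

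The closest earlier study is by Brenner and Kantor [10], who enumerated the ground states of Eq. (1) for all sequences with $N\le18$. They found that any excess charge swells the chain, and estimated that complete stretching occurs at $Q\sim N^{0.7}$. Their chains were too short to test the necklace picture. The behavior at large $N$ is as follows.

**Theorem 1.** *Let $Q^2/(N\ln N)\to\alpha\in[0,\infty]$. There is a nondecreasing function $X_\alpha$ on $[0,1]$, independent of $T$, for which the following statements hold in probability.*

*(a) For one of the four lattice directions $\mathbf e$, $\ \max_i|\mathbf r_i/N-X_\alpha(i/N)\,\mathbf e|\to0$.*

*(b) Among the lattice lines perpendicular to $\mathbf e$ that meet the chain, all but $o(N)$ contain exactly one monomer.*

*(c) Let $\lambda=X_\alpha(1)$ be the limiting length per monomer. For $\alpha\le2/\pi$,*
$$X_\alpha(t)=\alpha\sin^2\frac{\pi t}{2},\qquad\lambda=\alpha,\qquad\frac{R_g}{N}\to\frac{\alpha}{\sqrt8}.\tag{2}$$
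*For $2/\pi<\alpha<\infty$,*
$$\alpha=\frac{E}{k'^2K^2},\qquad\lambda=\frac1E,\qquad\frac{R_g^2}{N^2}\to\frac{1+k^2+2k'^2K/E}{24E^2},\tag{3}$$
*where $K$ and $E$ are the complete elliptic integrals of modulus $k\in(0,1)$, and $k'^2=1-k^2$. In this range $X_\alpha'=1$ on a central interval of length $k\lambda$. Finally, $X_\infty(t)=t$.*

Part (b) is the necklace structure: a fraction $\lambda$ of the monomers forms bare string, and the rest occupy a vanishing fraction of the length. The chain becomes a rod as soon as $Q\gg\sqrt{N\ln N}$, well below $N^{0.7}$.

**Theorem 2.** *For $0<Q^2\le N\sqrt{\ln N}$ and large $N$,*
$$\overline{\langle\ln(N/R_g)\rangle}\le C\Big(1+\frac N{Q^2}\Big)\ln\ln N,\qquad\overline{\langle R_g\rangle}\le\frac{CN}{(\ln N)^{1/30}}.\tag{4}$$
*For independent unbiased charges, $N(\ln N)^{-C}\le\overline{\langle R_g\rangle}\le CN(\ln N)^{-1/30}$.*

Thus $\nu=1$ on both sides of $Q_c$, at every fixed temperature. The following subsections establish matching bounds on the energy, from which we derive both theorems in Section 3.

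### 2.2. Energy *vs.* Entropy

Throughout, $N$ is large, $\Lambda=\ln N$ and $m=Q/N$. Positive constants $c,C$ depend at most on $T$. For a charge distribution $\rho$ on the lattice, define
$$\|\rho\|^2=\sum_{\mathbf x,\mathbf y}\rho(\mathbf x)\rho(\mathbf y)V(\mathbf x-\mathbf y),\qquad V(\mathbf r)=\ln\frac{N}{\max(|\mathbf r|,1/2)} .$$
For the polymer this equals $W\equiv2H+Q^2\Lambda+N\ln2$.

Following Onsager [11], replace each charge by a ring of radius $1/2$. Then $V$ is exactly the interaction of two rings through the potential $\ln(N/r)$, including the self-interaction.

Suppose that $\rho$ has total charge $Q$ and lies within distance $R$ of the origin. Subtract a charge $Q$ spread uniformly over the circle of radius $R+1/2$, whose potential is constant inside. The difference is neutral and has nonnegative field energy. Hence
$$\|\rho\|^2\ge Q^2\ln\frac{N}{R+1/2}.\tag{5}$$
In particular $W\ge0$, and $\|\cdot\|$ obeys the triangle inequality for distributions within distance $N-1$ of the origin.

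The entropy is at most $N\ln4$, and the free energy is at most the ground state energy. Therefore
$$\langle W\rangle\le W_{\min}+3TN .\tag{6}$$

Let $\mathbb P$ and $\mathbb E$ refer to independent charges with mean $m$. Their most probable sum is $Q$, which has probability at least $1/(N+1)$. Call an event *rare* if its probability decays faster than every power of $N$. An event that is rare under $\mathbb P$ is then also rare at fixed $Q$.

We shall use Talagrand's inequality [12]. A convex function of independent variables in $[-1,1]$, with Euclidean Lipschitz constant $\sigma$, differs from its median by at least $t$ with probability at most $4e^{-t^2/16\sigma^2}$. For a seminorm $f$ with $f(q)\le\sigma|q|$, it follows that
$$\mathbb P\big(|f-(\mathbb Ef^2)^{1/2}|\ge t\big)\le Ce^{-ct^2/\sigma^2}.\tag{7}$$

### 2.3. Thin Strands: A Lower Bound on the Energy

We first separate the length scales. Let $\psi\ge0$ be a smooth radial function, supported in the disc of radius $1/2$, with $\int\psi^2=1$. Then $g=\psi*\psi$ satisfies $0\le g\le g(0)=1$ and vanishes for $r\ge1$. Put
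$$G_\epsilon(\mathbf r)=-\ln\epsilon+\int_{r/\epsilon}^1\frac{1-g(u)}{u}\,du=-\ln r-\int_0^\epsilon g(r/\ell)\frac{d\ell}{\ell}.$$
This function is smooth in the plane and increases to $-\ln r$ as $\epsilon\downarrow0$. Summing over pairs of monomers gives
$$W=\sum_{i,j}q_iq_jG_\epsilon\Big(\frac{\mathbf r_i-\mathbf r_j}N\Big)+\int_1^{\epsilon N}U(\ell)\frac{d\ell}\ell+O(N),\tag{8}$$
where the error comes from the terms $i=j$, and
$$U(\ell)=\int\phi(\mathbf y)^2\frac{d^2y}{\ell^2},\qquad\phi(\mathbf y)=\sum_iq_i\,\psi\Big(\frac{\mathbf y-\mathbf r_i}\ell\Big).$$

Set $\eta=\Lambda^{-1/30}$. A monomer is *exposed* at scale $\ell$ if at most $\ell/\eta$ monomers lie within distance $2\ell$ of it. Let $n_\ell$ be the number of exposed monomers, and let $n_*=\min_{\ell\ge1}n_\ell$.

An extended chain has many exposed monomers. To see this, choose a maximal set of unexposed monomers with mutual distances greater than $4\ell$. It has at most $\eta N/\ell$ members, and the discs of radius $4\ell$ around them cover all unexposed monomers. The unexposed monomers therefore meet at most $9\eta N$ columns and $9\eta N$ rows.

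A subchain must take a horizontal step from every column that it crosses, and a vertical step from every row. Counting the steps that start at exposed monomers, we obtain, for any $i_0<\dots<i_P$,
$$n_*\ge\sum_{j=1}^P|\mathbf r_{i_j}-\mathbf r_{i_{j-1}}|_1-18P\eta N,\tag{9}$$
where $|(x,y)|_1=|x|+|y|$.

Exposed monomers remain unscreened at almost all scales, however the configuration is adapted to the sequence.

**Lemma 1.** *Let $Q^2\le N\Lambda^2$. Outside a rare set of sequences, every configuration satisfies*
$$\int_\Lambda^{N/\Lambda^3}U(\ell)\frac{d\ell}\ell\ge\Lambda\,(n_*-C\eta N).$$

*Proof.* We use the familiar fact that a curve of finite length is nearly straight at most scales [13]. At such scales there are too few distinguishable configurations to exploit the disorder.

*Step 1: good scales.* Choose $\delta=2^{-a}$, with integer $a$, so that $\eta^4\le\delta<2\eta^4$. Extend the walk beyond its end by steps of zero length. Let $\mathbf v_p(i)$ be the mean step over the dyadic interval of $2^p$ steps containing step $i$, and put $e_p=N^{-1}\sum_i|\mathbf v_p(i)|^2$. By orthogonality, $e_p$ is nonincreasing, lies in $[0,1]$, and satisfies
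$$\sum_i|\mathbf v_{p-a}(i)-\mathbf v_{p+a}(i)|^2=N(e_{p-a}-e_{p+a}).$$
Call $p$, and every $\ell\in[2^p,2^{p+1})$, *good* for the walk if $e_{p-a}-e_{p+a}\le\delta^6$. At most $2a\delta^{-6}=o(\eta\Lambda)$ values of $p$ are not good.

*Step 2: counting configurations.* Fix $\ell\in[\Lambda,N/\Lambda^3]$ and the corresponding $p$. Put $h=\delta2^p$ and $M=2^p/\delta$. Take a walk for which $\ell$ is good, and cut it into pieces of $M$ steps. Call a piece *bent* if it deviates by more than $3h$ from the linear interpolation of its endpoints.

In a bent piece the deviation exceeds $h$ after some multiple of $h$ steps. By Cauchy–Schwarz, that piece contributes at least $h^2/M$ to the sum in Step 1. There are thus at most $\delta^3N/2^p$ bent pieces.

Record which pieces are bent. Also record, on a grid of spacing $h$, the endpoints of all pieces and every $h$-th position in the bent pieces. The logarithm of the number of possible records is at most
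$$C\frac NM\ln\frac Mh+C\,\frac{\delta^3N}{2^p}\,\frac Mh\le C\delta\ln(1/\delta)\frac N\ell .\tag{10}$$
For each record fix one representative walk $\tilde{\mathbf r}$, independently of the charges. Every walk with that record has $|\mathbf r_i-\tilde{\mathbf r}_i|\le8h$ for all $i$.

*Step 3: the representatives.* Let $\tilde\phi$ be the field $\phi$ of a representative. Let $Y$ be the set of points that have at most $\ell/\eta$ of its monomers within distance $\ell$. Define a seminorm by
$$f(q)^2=\int_Y\tilde\phi^2\,\frac{d^2y}{\ell^2}.$$
Cauchy–Schwarz gives $f(q)^2\le(\ell/\eta)|q|^2$.

If monomer $i$ is exposed in a walk $\mathbf r$ with this record, then $Y$ contains the disc of radius $\ell/2$ around $\tilde{\mathbf r}_i$, because $3\ell/2+16h\le2\ell$. Hence $\mathbb Ef^2\ge(1-m^2)\,n_\ell(\mathbf r)$. By Eq. (7),
$$f\ge(\mathbb Ef^2)^{1/2}-\eta\sqrt N\tag{11}$$
except with probability $Ce^{-c\eta^3N/\ell}$. This exponent dominates (10), and $N/\ell\ge\Lambda^3$. So, outside a rare event, Eq. (11) holds for all representatives at once.

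*Step 4: the remaining walks.* Cut the chain into segments $J$ of $h$ monomers, the last possibly shorter. Let $\omega_J$ be the largest absolute partial sum of charges in $J$. Doob's inequality gives $\mathbb E\omega_J^2\le8h+2m^2h^2\le10h$. The seminorm $(\sum_J\omega_J^2)^{1/2}$ is at most $\sqrt h\,|q|$. By Eq. (7), $\sum_J\omega_J^2\le CN$ outside a rare event.

Put $F_i=\psi((\mathbf y-\mathbf r_i)/\ell)-\psi((\mathbf y-\tilde{\mathbf r}_i)/\ell)$. Since $|F_i|\le C\delta$ and $|F_{i+1}-F_i|\le C/\ell$, summation by parts gives $|\sum_{i\in J}q_iF_i|\le C\delta\omega_J$.

This sum vanishes unless all $\tilde{\mathbf r}_i$ with $i\in J$ lie within distance $\ell$ of $\mathbf y$. Thus at most $C/(\eta\delta)$ segments contribute at any $\mathbf y\in Y$, and each segment contributes on an area of at most $\pi\ell^2$. By Cauchy–Schwarz,
$$\int_Y(\phi-\tilde\phi)^2\frac{d^2y}{\ell^2}\le\frac{C\delta}{\eta}\sum_J\omega_J^2\le C\eta^3N .$$
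Together with Eq. (11), this yields $U(\ell)\ge n_\ell-C\eta N$ for every walk for which $\ell$ is good.

The exceptional events are rare uniformly in $\ell$. By Fubini's theorem and Markov's inequality, outside a rare event the exceptional scales have $\int d\ell/\ell\le1$. For every walk, the good scales that remain have $\int d\ell/\ell\ge(1-C\eta)\Lambda$. Since $U\ge0$, the lemma follows. ∎

It remains to treat the first term of Eq. (8). Let $S=\max_j|\sum_{i\le j}(q_i-m)|$. This is the maximum of a random walk bridge, so $\overline{S^2}\le CN$. Summation by parts in $i$ and $j$ replaces each charge by $m$, with an error of at most $C_\epsilon(QS+S^2)$. Under the conditions of Lemma 1, every configuration therefore obeys
$$W\ge\frac{Q^2}{N^2}\sum_{i,j}G_\epsilon\Big(\frac{\mathbf r_i-\mathbf r_j}N\Big)+\Lambda(n_*-C\eta N)-C_\epsilon(QS+S^2).\tag{12}$$
For arbitrary $Q$ and any sequence, the same bound holds with the middle term replaced by $-CN$.

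### 2.4. Thick Bundles: An Upper Bound on the Energy

For a curve $\gamma$ on $[0,1]$, write $I[\gamma]=-\iint\ln|\gamma(s)-\gamma(t)|\,ds\,dt$. We now construct necklaces in which only the strings cost $\Lambda$ per monomer.

**Lemma 2.** *Let $Q^2\le N\Lambda^2$. Uniformly over Lipschitz functions $X$ with $X(0)=0$ and $1/\Lambda\le X'\le1$,*
$$\overline{W_{\min}}\le X(1)N\Lambda+\Big(Q\sqrt{I[X]+o(1)}+C\sqrt{N\ln\Lambda}\Big)^2.\tag{13}$$

*Proof. Step 1: one bead.* Choose an odd integer $A$, an integer $A'$, and powers of two $\ell_0$ and $L$, each within a factor of two of the following values:
$$A\approx\Lambda^8,\qquad A'\approx\Lambda^6,\qquad\ell_0\approx\Lambda^{36},\qquad L\approx N/\Lambda^{11}.$$
A bead is a serpentine of $A$ strands at heights $0,2,\dots,2A-2$, each crossing columns $1,\dots,L$. Successive strands are joined by three monomers in column $0$ or $L+1$. We add an entrance monomer at $(0,0)$ and an exit monomer at $(L+1,2A-2)$. All these extra monomers are called *joints*.

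To each size $2\ell_0,4\ell_0,\dots,L$ assign $A'$ *active* strands. Such a strand has one *block* of $3|J|/2$ monomers over each dyadic interval $J$ of columns of that size. Over one half of $J$ the block is straight. Over the other half it meanders up, forward, down, forward, placing two monomers in each column.

The block has state $s=+1$ if the meander is on the left, and $s=-1$ otherwise. Its endpoints do not depend on $s$, and every choice of states is self-avoiding.

All other strands, including the bottom one, are straight and *passive*. They are divided into blocks of $\ell_0$ monomers. The number $b$ of monomers in a bead is of order $N/\Lambda^3$. A fraction $O(1/\Lambda)$ of them are joints or lie in active strands.

*Step 2: the necklace.* Build the chain from left to right. Suppose that $i$ monomers have been placed. Insert a bead if the number of string monomers so far is at least $NX(i/N)$ and at least $b$ monomers remain. Otherwise add one monomer to a horizontal string.

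Beads and strings occupy disjoint columns, and there are $O(\Lambda^3)$ of each. The number of string monomers among the first $i$ is $NX(i/N)+O(b)$. Hence
$$|\mathbf r_i-\mathbf r_j|\ge N|X(i/N)-X(j/N)|-Cb .\tag{14}$$
We regard each string, and each joint monomer, as a further block.

*Step 3: averaging inside blocks.* For a block $B$ of $n_B$ monomers, let $D_B=\sum_{i\in B}(q_i-m)$. The states will be chosen as functions of the $D_B$ alone. Given these numbers, the charges are shuffled uniformly and independently within the blocks.

The deviations from the block mean have mean zero, a common variance $v\le1$, and covariances $-v/(n_B-1)$. They vanish if $n_B=1$. Otherwise their expected energy is
$$\frac{v}{n_B-1}\sum_{i\ne j\in B}\big[V(0)-V(\mathbf r_i-\mathbf r_j)\big]\le n_B\ln(2n_B).$$
Let $\bar\rho$ be the distribution obtained by replacing each charge by its block mean. Summing over the four kinds of blocks gives
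$$\overline W\le\overline{\|\bar\rho\|^2}+X(1)N\Lambda+CN\ln\Lambda .\tag{15}$$

Let $u_B$ be a unit charge spread uniformly over $B$. Define a reference distribution $u_B^0$, independent of the sequence, as follows:

- For a string or a joint, $u_B^0=u_B$.
- For an active block, $u_B^0$ is the average of $u_B$ over its two states.
- For a passive block, $u_B^0$ is a unit charge spread uniformly over the bottom strand of its bead.

Then $\bar\rho=\rho_1+\rho_2+\rho_3$, where $\rho_1$ places charge $m$ on every monomer, and
$$\rho_2=\sum_BD_Bu_B^0,\qquad\rho_3=\sum_BD_B(u_B-u_B^0).$$

*Step 4: the first two terms.* Pairs with $|i-j|\le N\Lambda^{-3/2}$ contribute $O(Q^2\Lambda^{-1/2})$ to $\|\rho_1\|^2$. For all other pairs, the term $Cb$ in Eq. (14) is a relative error $O(\Lambda^{-1/2})$. Thus $\|\rho_1\|^2\le Q^2(I[X]+o(1))$.

At fixed $Q$ we have $\overline{D_B^2}\le n_B$, and $\overline{D_BD_{B'}}\le0$ for $B\ne B'$. Since $V\ge0$ at all distances that occur,
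$$\overline{\|\rho_2\|^2}\le\sum_Bn_B\|u_B^0\|^2\le CN\ln\Lambda .$$
For the last step, a unit charge on a straight run of $n$ sites has squared norm at most $\ln(N/n)+C$. This handles the passive blocks and, by concavity, the $O(\Lambda^3)$ strings. The other blocks contain $O(N/\Lambda)$ monomers and have $\|u_B^0\|^2\le\ln2N$.

*Step 5: screening.* Project $\rho_3$ vertically onto the bottom strand of each bead, and call the result $\hat\rho_3$. Let $\chi_J$ be the Haar function equal to $1/|J|$ on the left half of $J$ and $-1/|J|$ on the right half. Within a bead,
$$\hat\rho_3=\sum_{|J|\ge2\ell_0}\Big(c_J+\frac13\sum_{B\sim J}s_BD_B\Big)\chi_J .\tag{16}$$
Here $B\sim J$ runs over the $A'$ active blocks whose interval is $J$. The number $c_J$ is the sum of $q_i-m$ over the passive monomers in the left half of $J$, minus the same sum for the right half.

By Hoeffding's inequality, outside a rare event,
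$$|D_B|\le\Lambda\sqrt{n_B},\qquad|c_J|\le\Lambda\sqrt{A|J|}\le C\Lambda^5\sqrt{|J|}$$
for all $B$ and $J$. By the Berry–Esseen theorem, an active block has $|D_B|\ge\sqrt{|J|}$ with $\mathbb P$-probability at least $1/4$. Hoeffding's inequality then gives $\sum_{B\sim J}|D_B|\ge A'\sqrt{|J|}/8$ for all $J$, again outside a rare event. This exceeds $3|c_J|$.

Start with all $s_BD_B\le0$ and reverse the states one at a time. The coefficient of $\chi_J$ passes from negative to positive values, in increments of at most $\frac23\max_{B\sim J}|D_B|$. We can therefore make its modulus at most $\Lambda\sqrt{|J|}$, separately for every $J$.

To bound the residual energy, consider $n$ neutral distributions, each of total absolute charge at most $\kappa$. Suppose that they lie in squares of equal size occupying disjoint columns, and number them from left to right. Self and neighbor interactions are at most $\kappa^2\ln2N$. Since $\nabla^2$-type derivatives of $\ln r$ of second order are $O(r^{-2})$, neutrality bounds the interaction of pieces $j\ge2$ places apart by $C\kappa^2/j^2$. The squared norm of their sum is therefore at most
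$$Cn\kappa^2\Lambda.\tag{17}$$

Apply this to the terms of Eq. (16) with a given $|J|$, in all beads together. Here $n\le N/(A|J|)$ and $\kappa=\Lambda\sqrt{|J|}$. The triangle inequality over the $O(\Lambda)$ sizes gives $\|\hat\rho_3\|^2\le CN\Lambda^5/A=o(N)$.

The difference $\rho_3-\hat\rho_3$ is neutral in each column, with absolute charge at most $CA\Lambda/\sqrt{\ell_0}$ per column. Divide each bead into squares whose side is a power of two between $2A$ and $4A$. Then $\kappa\le CA^2\Lambda/\sqrt{\ell_0}=O(1/\Lambda)$, and (17) gives $\|\rho_3-\hat\rho_3\|^2=o(N)$.

On the rare event choose all states to be $+1$, and use $\|\rho_3\|^2\le CN^2\Lambda$. Thus $\overline{\|\rho_3\|^2}=o(N)$. Equation (13) now follows from Eq. (15) and the triangle inequality. ∎

## 3. The Necklace

### 3.1. The Optimal Shape

The two bounds lead to the same functional,
$$\mathcal E[\gamma]=\int_0^1|\gamma'|_1\,dt+\alpha I[\gamma],\qquad\gamma(0)=0,\quad|\gamma'|_1\le1 .\tag{18}$$
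We minimize it for $0<\alpha<\infty$.

Replacing $\gamma$ by $X(t)=\int_0^t|\gamma'|_1$ preserves the first term and decreases no distance. If the energy is finite and does not drop, then all distances are unchanged. In particular $|\gamma(1)|=\int_0^1|\gamma'|_1$, which forces $\gamma=X\mathbf e$ for a lattice direction $\mathbf e$. It suffices to consider functions with $0\le X'\le1$.

Given such an $X$, define
$$\mathcal F(u)=2\int_0^uds\int_u^1\frac{dt}{X(t)-X(s)},$$
which measures the Coulomb force across the point $u$. If $\mathcal F$ is bounded, strict convexity of $-\ln$ gives, for every admissible $\tilde X\ne X$,
$$\mathcal E[\tilde X]-\mathcal E[X]>\int_0^1(\tilde X'-X')(1-\alpha\mathcal F)\,du .$$
Hence $X$ is the unique minimizer provided that
$$\alpha\mathcal F=1\ \text{ where }X'<1,\qquad\alpha\mathcal F\ge1\ \text{ where }X'=1.\tag{19}$$

Describe $X$ by an even probability density $\mu$ on $[-1,1]$, through $X=\lambda(1+x)/2$ and $t=\int_{-1}^x\mu$. The constraint $X'\le1$ becomes $\mu\ge\lambda/2$. With $\mathcal G(z)=\int\mu(y)\,dy/(z-y)$, differentiation gives
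$$\frac{d\mathcal F}{dx}=-\frac4\lambda\,\mu(x)\,\mathrm{Re}\,\mathcal G(x+i0).\tag{20}$$
If $\mu\simeq\mu_1/\sqrt{1-x}$ near $x=1$, rescaling the distances from that end gives
$$\mathcal F\to\frac{4\mu_1^2}\lambda\int_0^1du\int_1^\infty\frac{dv}{\sqrt{uv}\,(v-u)}=\frac{2\pi^2\mu_1^2}{\lambda}.\tag{21}$$

*The case $\alpha\le2/\pi$.* Take $\mu=1/(\pi\sqrt{1-x^2})$. Then $\mathrm{Re}\,\mathcal G=0$ on the interval, and $\mathcal F=1/\lambda$. The choice $\lambda=\alpha$ satisfies Eq. (19), and $\mu\ge1/\pi\ge\lambda/2$. This gives Eq. (2), with $\mathcal E_{\min}=\alpha+\alpha\ln(4/\alpha)$.

*The case $\alpha>2/\pi$.* The constraint now binds in the middle of the chain. At fixed $\lambda$, subtracting the uniform density $\lambda/2$ leaves an equilibrium problem in the field of a uniformly charged interval, which was solved by Kessinger and Martínez-Finkelshtein [14]. We give a direct verification that also fixes $\lambda$. Take
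$$\mathcal G(z)=\int_z^\infty\frac{(w^2-\zeta)\,dw}{(w^2-1)^{3/2}(w^2-k^2)^{1/2}},\qquad\zeta=1-\frac{k'^2K}E .\tag{22}$$
This function is odd, is analytic off $[-1,1]$, and behaves as $1/z$ at infinity. Its boundary singularities are integrable, so it is the transform of the normalized density $\mu=-\mathrm{Im}\,\mathcal G(x+i0)/\pi$.

On $(0,k)$ its derivative is real, and
$$\int_0^k\mathcal G'\,dx=\int_0^k\frac{(\zeta-x^2)\,dx}{(1-x^2)^{3/2}\sqrt{k^2-x^2}}=K-\frac{(1-\zeta)E}{k'^2}=0 .$$
It follows that $0<\zeta<k^2$. So $\mathrm{Re}\,\mathcal G$ starts from zero at $x=0$, rises, and returns to zero at $x=k$.

The density is constant on $[-k,k]$. Integrating Eq. (22) along the imaginary axis gives its value:
$$\pi\mu(0)=K'-\frac{(1-\zeta)(K'-E')}{k'^2}=\frac{EK'+KE'-KK'}{E}=\frac\pi{2E}.$$
Here $K'$ and $E'$ have modulus $k'$, and the last step is Legendre's relation. Choosing $\lambda=1/E$ makes $X'=1$ on this central part.

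On $(k,1)$ the derivative $\mathcal G'$ is imaginary. There $\mathrm{Re}\,\mathcal G=0$, and
$$\mu'(x)=\frac{x^2-\zeta}{\pi(1-x^2)^{3/2}\sqrt{x^2-k^2}}>0 .$$
So $\mu>\lambda/2$ on this interval, and $\mu_1=k'K/(\pi\sqrt2\,E)$.

By Eqs. (20) and (21), $\mathcal F$ equals $k'^2K^2/E$ on the outer parts and is larger on the central part. Thus Eq. (19) holds when $\alpha=E/(k'^2K^2)$. This expression runs continuously from $2/\pi$ to $\infty$, so a suitable $k$ exists. It is unique because the minimizer is unique.

Expanding Eq. (22) at infinity gives $\int x^2\mu=(3+k^2-2\zeta)/6$. Multiplication by $\lambda^2/4$ yields the value of $R_g^2/N^2$ in Eq. (3).

Finally, let $\alpha_c=2/\pi$. The series for $K$ and $E$ give $\alpha/\alpha_c=1+k^2/4+\dots$ and $\lambda/\alpha=1-k^4/8+\dots$. Just above $\alpha_c$, therefore,
$$\lambda=\alpha\big[1-2(\alpha/\alpha_c-1)^2+\dots\big].$$
Since $\mathcal E_{\min}'=I=(\mathcal E_{\min}-\lambda)/\alpha$, we have $\mathcal E_{\min}''=-\lambda'/\alpha$. The first discontinuity is in the third derivative of the energy, as in the Douglas–Kazakov transition [15].

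### 3.2. Large Excess Charge: Proof of Theorem 1

Let $\alpha<\infty$, omitting the term $\alpha I$ if $\alpha=0$. Apply Lemma 2 to $X=(1-\theta)X_\alpha+\theta t$, with fixed $\theta>0$. The increments of $X$ are at least those of $X_\alpha$, and $X(1)\le\lambda+\theta$. Using Eq. (6) and letting $\theta\downarrow0$, we obtain
$$\limsup\frac{\overline{\langle W\rangle}}{N\Lambda}\le\mathcal E_{\min}.\tag{23}$$

With probability tending to one, the sequence satisfies Lemma 1 and $S\le\sqrt N\Lambda^{1/4}$. Take any such sequences and any configurations, and let $\gamma_N$ interpolate the points $\mathbf r_i/N$. These curves lie in the admissible set of Eq. (18), which is compact under uniform convergence.

Along a subsequence with $\gamma_N\to\gamma$, Eqs. (9) and (12) give
$$\liminf\frac W{N\Lambda}\ge\sum_j|\gamma(t_j)-\gamma(t_{j-1})|_1+\alpha\iint G_\epsilon(\gamma(s)-\gamma(t))\,ds\,dt$$
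for every partition $\{t_j\}$ and every $\epsilon>0$. Refining the partition and letting $\epsilon\downarrow0$ raises the right side to $\mathcal E[\gamma]$.

By compactness, $W\ge(\mathcal E_{\min}-o(1))N\Lambda$ uniformly for these sequences. Since $W\ge0$ always, Eq. (23) forces $W/(N\Lambda)\to\mathcal E_{\min}$ in probability. The same compactness argument shows that configurations with such energies approach the minimizers $X_\alpha\mathbf e$. This proves (a) and (c).

Insert these limits into Eq. (12) and let $\epsilon\downarrow0$. The result is $n_*\le(\lambda+o(1))N$. The chain meets $(\lambda+o(1))N$ lines perpendicular to $\mathbf e$. At a scale where $n_\ell=n_*$, at most $9\eta N$ of them contain an unexposed monomer. Each of the others contains at least one monomer, and together they contain at most $n_*$. This proves (b).

For $\alpha=\infty$, treat a straight rod as a single block in Step 3 of Lemma 2. That calculation needs no restriction on $Q$, and gives
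$$\overline{W_{\min}}\le N\ln2N+(3/2+o(1))Q^2.$$
Repeat the argument above with $W/Q^2$, using the unrestricted form of Eq. (12). The limiting functional is $I[\gamma]\ge3/2$, with equality only for $\gamma=t\mathbf e$. Part (b) follows because the chain then meets $N-o(N)$ perpendicular lines. ∎

### 3.3. Typical Excess Charge: Proof of Theorem 2

Take $X=t/\Lambda$ in Lemma 2, for which $I[X]=\ln\Lambda+3/2$. With Eq. (6),
$$\overline{\langle W\rangle}\le C(N+Q^2)\ln\Lambda .\tag{24}$$
Let $R=\max_i|\mathbf r_i|$. One coordinate of the walk takes at least $R/\sqrt2+1$ consecutive values, so $cR^3/N\le R_g^2\le R^2$. Equation (5) then gives $\ln(N/R_g)\le3W/(2Q^2)+C$. Averaging proves the first bound in Eq. (4).

For the second bound, use Eq. (9) with $P=1$ and Eq. (12) with $\epsilon=1$. Since $G_1\ge0$ on the unit disc, outside a rare event
$$\Lambda(R-C\eta N)\le W+C(QS+S^2).$$
Averaging and using Eq. (24) gives $\overline{\langle R\rangle}\le C\eta N$. This argument also applies to $Q=0$.

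For independent unbiased charges, $Q^2>N\sqrt\Lambda$ has probability at most $\Lambda^{-1/2}$, so the upper bound persists. The event $N\le Q^2\le4N$ has probability bounded away from zero. On it, the first bound in Eq. (4) and Jensen's inequality give the stated lower bound. ∎

In summary, typical planar PAs have $\nu=1$ with a logarithmic correction, and the scale $\sqrt{N\ln N}$ replaces $Q_c$ as the onset of linear stretching. On that scale the necklace follows from the microscopic energy, with an exactly known length and mass profile.

Our error terms vanish only as small powers of $1/\ln N$, so the limits need not describe short chains. The bundles of Section 2.4 are trial states, and we have not determined the sizes or shapes of the actual beads. The exact logarithmic correction for typical sequences and the size of nearly neutral chains also remain open.

## 4. References

1. Y. Kantor and M. Kardar, *Randomly charged polymers: excess charge dependence of spatial configurations*, arXiv:cond-mat/9508099.
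2. Y. Kantor, H. Li and M. Kardar, Phys. Rev. Lett. **69**, 61 (1992); Y. Kantor, M. Kardar and H. Li, Phys. Rev. E **49**, 1383 (1994).
3. Y. Kantor and M. Kardar, Europhys. Lett. **27**, 643 (1994); Phys. Rev. E **51**, 1299 (1995); **52**, 835 (1995).
4. P. G. Higgs and J.-F. Joanny, J. Chem. Phys. **94**, 1543 (1991).
5. Y. Kantor and M. Kardar, Europhys. Lett. **14**, 421 (1991).
6. A. V. Dobrynin, M. Rubinstein and S. P. Obukhov, Macromolecules **29**, 2974 (1996).
7. S. Wolfling and Y. Kantor, Phys. Rev. E **57** (1998), arXiv:cond-mat/9801002.
8. V. Yamakov, A. Milchev, H. J. Limbach, B. Dünweg and R. Everaers, Phys. Rev. Lett. **85**, 4305 (2000).
9. F. Caravenna, F. den Hollander, N. Pétrélis and J. Poisat, arXiv:1509.02204; C. Mueller and S. Li, arXiv:2604.08389.
10. E. Brenner and Y. Kantor, Phys. Rev. E **56** (1997), arXiv:cond-mat/9708004.
11. L. Onsager, J. Phys. Chem. **43**, 189 (1939).
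12. M. Talagrand, Ann. Probab. **24**, 1 (1996).
13. P. W. Jones, Invent. Math. **102**, 1 (1990).
14. J. Kessinger and A. Martínez-Finkelshtein, *Weighted equilibrium in a field of a uniform charge of an interval*, arXiv:2603.17913.
15. M. R. Douglas and V. A. Kazakov, Phys. Lett. B **319**, 219 (1993).
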